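# On the Feedback Capacity of $K$-Receiver Gaussian Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region of the Gaussian broadcast channel with noiseless feedback is determined exactly, in closed form, at all rate vectors whose components are sufficiently separated. The result holds for any number of receivers, for scalar and vector inputs, and for independent or generically correlated noises. At these rates, feedback is worth as much as giving each receiver the outputs of all receivers of higher rate. For three receivers with independent scalar noises of equal variance, the formula holds whenever the two smallest rates differ by at least $\log 3$ nats. This accounts for all but a vanishing fraction of the boundary at high power. The optimal codes are cascades of Schalkwijk–Kailath filters chosen by Nevanlinna–Pick interpolation, followed when needed by one nonlinear step.

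## 1 Introduction and summary

A transmitter reaches $K\ge2$ receivers through the channel
$$Y_{k,t}=X_t+Z_{k,t}\in\mathbb R^d,\qquad k=1,\dots,K.$$
The noise vectors $(Z_{1,t},\dots,Z_{K,t})$ are centered Gaussian, independent over time, and have a fixed nonsingular covariance. We write $N_k$ for the covariance of $Z_k$. Every multiple-antenna broadcast channel with independent noises and channel matrices of full column rank reduces to this form.

Receiver $k$ wants a message $W_k$, and the messages are independent and uniform. The input $X_t$ is a function of the messages and of all earlier outputs. A rate vector $R=(R_1,\dots,R_K)$, in nats, is achievable with power $P$ if there are codes with rates tending to $R$, error probabilities tending to zero, and $\limsup_n\frac1n\sum_t\mathbb E\|X_t\|^2\le P$. Let $P^\star(R)$ be the least such power. The feedback capacity region is $\{R:P^\star(R)\le P\}$.

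Without feedback, the region was established by Bergmans [2] for $d=1$ and by Weingarten, Steinberg, and Shamai [3] in general. Feedback leaves it unchanged for physically degraded channels [4], but Ozarow and Leung [5] showed that it can otherwise be enlarged. Their linear code was extended and improved in [6, 7, 8], and the best linear codes for two receivers with independent noises were characterized in [9]. Nonlinear inner bounds appear in [11, 12], and high-power asymptotics in [10]. To our knowledge, this literature identifies no boundary point at which feedback helps and three or more receivers with independent noises have positive rate.

The standard outer bound, due to Ozarow and Leung [5], gives receiver $k$ the outputs of receivers $1,\dots,k-1$. The best combination of these $k$ outputs is $\bar Y_k=X+\bar Z_k$, where
$$\bar Z_k=Z_1-\mathbb E[Z_1\mid Z_1-Z_2,\dots,Z_1-Z_k].$$
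Put $E_k=\bar Z_k-\bar Z_{k+1}$ for $k<K$ and $E_K=\bar Z_K$. These vectors are independent, and $\bar Z_k=E_k+\dots+E_K$. Let $\Sigma_k$ be the covariance of $E_k$, let $\sigma_k=(\det\Sigma_k)^{1/d}$, and define
$$P_0(R)=d\sum_{k=1}^K\sigma_k\,e^{2(R_1+\dots+R_k)/d}-\operatorname{tr}N_1.\tag{1}$$

If every $\Sigma_k$ is nonsingular, a dimension count shows that $E_1,\dots,E_{k-1}$ generate the differences $Z_1-Z_2,\dots,Z_1-Z_k$. Hence there are unique matrices $\Gamma_{kj}$ with
$$Z_1-Z_k=\sum_{j=1}^{k-1}\Gamma_{kj}E_j.\tag{2}$$
We call the channel *regular* if all $\Sigma_k$ and all these $\Gamma_{kj}$ are nonsingular.

For independent noises, put $\bar N_k=(N_1^{-1}+\dots+N_k^{-1})^{-1}$ and $\bar N_{K+1}=0$. Then $\bar Z_k=\bar N_k\sum_{j\le k}N_j^{-1}Z_j$, which gives
$$\Sigma_k=\bar N_k-\bar N_{k+1},\qquad \Gamma_{k,k-1}=N_k\bar N_k^{-1},\qquad \Gamma_{kj}=I\quad(j<k-1).\tag{3}$$
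So all such channels are regular. Since $\Sigma_k$ and $\Gamma_{kj}$ are rational functions of the noise covariance, almost every correlated channel is regular as well.

**Theorem 1.** *For every channel, $P^\star(R)\ge P_0(R)$. For every regular channel there is a constant $c>0$, depending only on the noise covariance, such that*
$$P^\star(R)=P_0(R)$$
*in each of the following cases.*

*(a) For $k=1,\dots,K$,*
$$R_k\ge d\,(R_{k+1}+\dots+R_K)+c.\tag{4}$$

*(b) The noises are independent, $N_2\preceq N_1$, $R_1\ge R_2$, and (4) holds for $k=2,\dots,K$.*

The labeling of the receivers is arbitrary. At large power, Theorem 1 therefore determines full-dimensional pieces of the boundary for all $K!$ orderings, whenever the noises are independent or generic.

The result is nearly complete for three receivers with independent scalar noises of unit variance. Order the rates so that $R_1\ge R_2\ge R_3>0$. We show that if $R_2-R_3\ge\log3$, then $R$ is achievable if and only if
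$$\tfrac12e^{2R_1}+\tfrac16e^{2(R_1+R_2)}+\tfrac13e^{2(R_1+R_2+R_3)}\le1+P.\tag{5}$$
The directions of $R$ left out form a fraction $O(1/\log P)$ of all directions. We do not determine the remaining strip, which contains the equal-rate point.

Our starting point is Kim's variational characterization of single-user feedback capacity [1], in which a strictly causal filter $B$ acts on the noise and earns the rate $\int\log|1+B|\,d\theta/2\pi$. For white noise, that problem has infinitely many solutions: $1+B$ need only be a multiple of an inner function with a prescribed value at the origin. We give each receiver such an optimal filter and spend the remaining freedom on interpolation conditions. These conditions let the later receivers decode as though they saw the earlier outputs.

The message-point code is that of Schalkwijk and Kailath [13], viewed through the zeros of a transfer function as in [1, 7, 8]. Its precancellation of a known signal follows [14]. The nonlinear step in part (b) is related to the use of one retransmission for two receivers in [11, 15]. The converse is the argument of [2, 4, 5].

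Section 2 proves Theorem 1. Section 3 makes the conditions explicit for scalar channels and derives (5).

## 2 Proof of Theorem 1

### The converse

Fix a code of length $n$. Let $\mathcal F_{k,t}$ consist of $W_1,\dots,W_{k-1}$ and the outputs of receivers $1,\dots,k$ before time $t$. Put
$$a_k=\frac1n\sum_th(\bar Y_{k,t}\mid\mathcal F_{k,t}),\qquad b_k=\frac1n\sum_th(\bar Y_{k,t}\mid\mathcal F_{k,t},W_k),\qquad \nu(x)=\frac{e^{2x/d}}{2\pi e}.$$

At time $t$, the first $k$ outputs are equivalent to $\bar Y_{k,t}$ together with the differences $Z_{1,t}-Z_{j,t}$, $j\le k$. These differences are jointly independent of $\bar Y_{k,t}$, the messages, and the past. Fano's inequality and the chain rule thus give $R_k\le a_k-b_k+o(1)$.

Next, $\bar Y_{k,t}=\bar Y_{k+1,t}+E_{k,t}$, where $E_{k,t}$ is independent of $(\bar Y_{k+1,t},\mathcal F_{k+1,t})$. Conditioning on $\mathcal F_{k+1,t}$ can only lower $b_k$. The entropy power inequality and the convexity of $x\mapsto\log(e^x+\text{const})$ then yield
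$$\nu(b_k)\ge\nu(a_{k+1})+\sigma_k\quad(k<K),\qquad \nu(b_K)=\sigma_K.$$

Finally, $X_t$ is independent of $Z_{1,t}$, so $d\,\nu(a_1)\le P+\operatorname{tr}N_1+o(1)$. Combining these inequalities gives $P\ge P_0(R)$.

### The filters

A *filter* is a matrix function $f(z)=\sum_{t\ge0}f_tz^t$ with real rational entries and no poles in $|z|\le1$. Here $z$ is the unit delay. We write $\|f\|$ for the largest operator norm of $f$ on the unit circle, and we call $f$ *inner* if it is unitary there. For a scalar filter $\delta$ without zeros on the circle, $f\equiv g\pmod\delta$ means that $(f-g)/\delta$ is a filter. A prime on a matrix denotes transposition.

A *pair* $(A,L)$ consists of a real $m\times m$ matrix $A$ of spectral radius less than one and a real $m\times d$ matrix $L$. It is *controllable* if the columns of $L,AL,\dots,A^{m-1}L$ span $\mathbb R^m$. Write
$$\langle A,L\rangle f=\sum_{t\ge0}A^tLf_t,$$
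and say that the pair *annihilates* $f$ if this sum is zero. Since
$$\langle A,L\rangle(fg)=\sum_{s\ge0}A^s\bigl(\langle A,L\rangle f\bigr)g_s,$$
a pair that annihilates $f$ also annihilates every product $fg$.

The following is a real form of the matrix Nevanlinna–Pick theorem. We include the standard realization proof (see [16]).

**Lemma 1.** *Let $f$ be a $d\times d$ filter with $\|f\|\le1$, and let $\delta$ be a scalar filter without zeros on the circle. There is an inner filter $\Theta\equiv f\pmod\delta$. It is annihilated by a controllable pair $(A,L)$ such that $|\det A|=|\det\Theta(0)|$ and every eigenvalue of $A$ is a zero of $\det\Theta$.*

*Proof.* Let $q$ be the monic polynomial whose zeros, with multiplicity, are those of $\delta$ in the disk. Let $A_0$ be multiplication by $z$ on $(\mathbb R[z]/q)^d$, and let $L_0$ embed the constant vectors. Then $(A_0,L_0)$ annihilates a filter $g$ exactly when $g\equiv0\pmod\delta$.

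Put $M=\langle A_0,L_0\rangle f$. The row $[M,A_0M,\dots]$ equals $[L_0,A_0L_0,\dots]$ times the Toeplitz operator of $f$, which is a contraction. Hence
$$\sum_{t\ge0}A_0^t(L_0L_0'-MM')(A_0')^t=HH'$$
for a real matrix $H$. It follows that $HH'+MM'=A_0HH'A_0'+L_0L_0'$. So there is a real orthogonal matrix $O$ with
$$[\,H\ \ M\,]=[\,A_0H\ \ L_0\,]\,O,\qquad O=\begin{pmatrix}\alpha&\beta\\ \eta&\tau\end{pmatrix}.$$
Set $\Theta(z)=\tau+z\eta(I-z\alpha)^{-1}\beta$. The first block equation gives $H=\sum_tA_0^tL_0\eta\alpha^t$. The second then gives $M=\langle A_0,L_0\rangle\Theta$, which is the required congruence.

The eigenvectors of $\alpha$ with unimodular eigenvalues span a reducing subspace of $O$. Deleting this subspace does not change $\Theta$, so we may assume that $\alpha$ has spectral radius less than one. Orthogonality of $O$ gives
$$I-\Theta(z)^*\Theta(z)=(1-|z|^2)\,\beta'(I-\bar z\alpha')^{-1}(I-z\alpha)^{-1}\beta.$$
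Thus $\Theta$ is an inner filter.

Take $(A,L)=(\alpha',\eta')$. From $\alpha'\alpha+\eta'\eta=I$ we get $\sum_t(\alpha')^t\eta'\eta\,\alpha^t=I$. The pair is therefore controllable, and
$$\langle A,L\rangle\Theta=\eta'\tau+\alpha'\beta=0.$$
Moreover, $\det(\alpha'\alpha)=\det(I-\eta'\eta)=\det(I-\eta\eta')=\det(\tau\tau')$. Finally, if $v^*A=pv^*$ with $v\ne0$, then $v^*L\ne0$ by controllability, while $v^*L\,\Theta(p)=0$. ∎

We now specify the covariances that give equality in the converse. Put
$$s_{K+1}=0,\qquad s_k=e^{2R_k/d}(s_{k+1}+\sigma_k).$$
With $\hat\Sigma_k=\Sigma_k/\sigma_k$ and $\hat\Sigma_0=I$, define
$$C_k=s_k\hat\Sigma_{k-1},\qquad D_k=(s_{k+1}+\sigma_k)\hat\Sigma_k=C_{k+1}+\Sigma_k.\tag{6}$$
Then $\det C_k/\det D_k=e^{2R_k}$ and $P_0(R)=\operatorname{tr}(C_1-N_1)$. We also set $\Gamma_{k0}=I$, and $\Gamma_{kj}=0$ for $j\ge k$.

**Lemma 2.** *For a regular channel there is a constant $c$ with the following property. Let $i\in\{1,2\}$, and suppose that (4) holds for $k\ge i$. Then there are filters $F_i,\dots,F_K$, with determinants $\delta_j=\det F_j$, such that for each $j$:*

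*(I) $F_j(0)=I$, and $F_jD_jF_j^*=C_j$ on the circle.*

*(II) $F_j\equiv\Gamma_{k,j-1}^{-1}\Gamma_{kj}\pmod{\delta_k}$ for every $k>j$.*

*(III) $F_j$ is annihilated by a controllable pair $(A_j,\tilde L_j)$ with $|\det A_j|=e^{-R_j}$, and the eigenvalues of $A_j$ are zeros of $\delta_j$.*

*Proof.* We use downward induction on $j$. Suppose that $F_{j+1},\dots,F_K$ have been found. Consider
$$f=u_j+u_{j+1}\delta_{j+1}+u_{j+2}\delta_{j+1}\delta_{j+2}+\dots+u_K\delta_{j+1}\cdots\delta_K$$
with constant matrix coefficients $u_l$.

Modulo $\delta_k$, the product $\delta_{j+1}\cdots\delta_l$ vanishes if $l\ge k$. If $l<k$, then by (II) it is a nonzero constant determined by the matrices $\Gamma$. Requiring $f$ to satisfy (II) for $k=j+1,\dots,K$ therefore determines $u_j,\dots,u_{K-1}$ in succession. The condition $f(0)=I$ then determines $u_K$, because every $\delta_l(0)=1$. These coefficients depend only on the noise covariance.

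By (I), $|\delta_l|=e^{R_l}$ on the circle. Hence
$$\|C_j^{-1/2}fD_j^{1/2}\|\le \text{const}\cdot\exp\bigl(R_{j+1}+\dots+R_K-R_j/d\bigr),$$
with a constant depending only on the noise covariance. Under (4), this is at most one if $c$ is large enough.

Apply Lemma 1 to $C_j^{-1/2}fD_j^{1/2}$ with $\delta=z\,\delta_{j+1}\cdots\delta_K$. The filter $F_j=C_j^{1/2}\Theta D_j^{-1/2}$ and the pair $(A,LC_j^{-1/2})$ satisfy (I)–(III). ∎

### The code for part (a)

Let $\Phi_j=F_1\cdots F_j$. At times $t=0,\dots,n-1$, the transmitter sends
$$X_t=V_t+X_t^\circ,\qquad X^\circ=\sum_{j=1}^K(\Phi_j-I)E_j,\tag{7}$$
with all filters started from rest. The sequence $V$ depends only on the messages and is chosen below. Each $\Phi_j-I$ is strictly causal, so the transmitter can compute $X^\circ$ from the feedback.

By (I) and (6), the sum $\sum_j\Phi_j\Sigma_j\Phi_j^*$ telescopes to $C_1$ on the circle. Since $\sum_j\Sigma_j=N_1$, Parseval's identity shows that the covariance of $X_t^\circ$ increases to $C_1-N_1$. In particular, $\mathbb E\|X_t^\circ\|^2\le P_0(R)$.

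By (2), the outputs are
$$Y_k=V+\sum_{j=1}^K(\Phi_j-\Gamma_{kj})E_j.\tag{8}$$
Put $L_k=\tilde L_k\Gamma_{k,k-1}^{-1}$. The pair $(A_k,L_k)$ annihilates $\Gamma_{k,k-1}F_k$, and hence also $\delta_kI$, which is a right multiple of that filter. Property (II) gives, modulo $\delta_k$,
$$\Phi_j-\Gamma_{kj}\equiv\begin{cases}0,&j<k,\\ \Gamma_{k,k-1}F_k\cdots F_j,&j\ge k.\end{cases}$$
Thus $(A_k,L_k)$ annihilates every noise filter in (8).

Receiver $k$ computes
$$S_k=\sum_{t<n}A_k^tL_kY_{k,t}.$$
If $g=\Phi_j-\Gamma_{kj}$, the coefficient of $E_{j,s}$ in this sum is
$$A_k^s\sum_{l<n-s}A_k^lL_kg_l=-A_k^n\sum_{r\ge0}A_k^rL_kg_{n-s+r}.$$
The coefficients $g_l$ decay exponentially. Therefore
$$S_k=\sum_{t<n}A_k^tL_kV_t+A_k^n\xi_k,\tag{9}$$
where $\xi_k$ is centered Gaussian with covariance bounded uniformly in $n$.

Let $m_k$ be the size of $A_k$, and let $m=\sum_km_k$. By (II), no two determinants $\delta_k$ share a zero in the disk. So the matrices $A_k$ have disjoint spectra, and the pair formed by their direct sum and the stacked $L_k$ is controllable. Consequently, given any vectors $\theta_k\in\mathbb R^{m_k}$, we can choose $V$ supported on $t<m$ so that
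$$S_k=\theta_k+A_k^n\xi_k\qquad\text{for every }k.\tag{10}$$
If the $\theta_k$ are bounded, the energy of $V$ is bounded independently of $n$.

Choose $\epsilon>0$ so small that every $e^\epsilon A_k$ has spectral radius less than one. Put $G_k=e^{\epsilon n}A_k^n$, so that $\|G_k\|\to0$. By comparing volumes, for $r\ge\frac12$ and large $n$,
$$\#\{w\in\mathbb Z^{m_k}:\|G_kw\|\le r\}\asymp r^{m_k}e^{n(R_k-m_k\epsilon)}.\tag{11}$$
Take the message set of receiver $k$ to be
$$\mathcal W_k=\{w\in2\mathbb Z^{m_k}:\|G_kw\|\le1\},$$
and send $w_k$ by choosing $\theta_k=G_kw_k$. Then
$$G_k^{-1}S_k=w_k+e^{-\epsilon n}\xi_k.$$
Rounding recovers $w_k$ with doubly exponentially small error probability. The rates tend to $R_k-m_k\epsilon$, and the power is at most $P_0(R)+O(1/n)$. Letting $\epsilon\to0$ proves part (a).

### The code for part (b)

Use Lemma 2 with $i=2$, and set $F_1=I$. Define $X^\circ$ by (7). Its covariance now increases to $Q=D_1-N_1$.

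By (3), $\Gamma_{k1}=I$ for $k\ge3$. The choice $F_1=I$ thus satisfies (II) for these receivers, and (9) remains valid for them. For receiver 2, we use the combined output
$$\bar Y_2=\bar N_2N_1^{-1}Y_1+\bar N_2N_2^{-1}Y_2=Y_1-E_1.$$
Its noise is $\sum_{j\ge2}F_2\cdots F_jE_j$. Hence (9) holds for $k=2$ if we put $L_2=\tilde L_2$ and form $S_2$ from $\bar Y_2$. Neither receiver can compute this $S_2$, but it is a sum of two terms, one known to each. A common message will exploit this.

*The common message.* Add to the input a codeword $U$, selected before the block begins and equal to zero for $t<\sqrt n$. Since $R_1\ge R_2\ge c$, we may enlarge $c$ so that $\Delta=C_1-D_1$ is positive definite.

We claim that, for every $R'<R_1$, there are codebooks of rate $R'$ that both receivers 1 and 2 decode with vanishing maximal error probability, and whose words have energy at most $n\operatorname{tr}\Delta+o(n)$. The argument uses a Gaussian decoding metric, as in [17].

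For $t\ge\sqrt n$, receiver $k$ sees $U_t+X_t^\circ+Z_{k,t}$. The noise here is independent of $U$. It is the output of a stable filter, so its empirical covariance converges in probability to $Q+N_k$. Draw the codeword symbols independently from $N(0,\Delta)$. Writing $\varphi_C$ for the $N(0,C)$ density, let receiver $k$ accept the word $u$ if
$$\prod_{t\ge\sqrt n}\frac{\varphi_{Q+N_k}(y_t-u_t)}{\varphi_{Q+N_k+\Delta}(y_t)}\ge e^{nR''},\qquad R'<R''<R_1.$$
For a word independent of the output, the product has mean one, so that word is accepted with probability at most $e^{-nR''}$. For the transmitted word, the normalized logarithm converges in probability to
$$\frac12\log\frac{\det(Q+N_k+\Delta)}{\det(Q+N_k)}\ge\frac12\log\frac{\det C_1}{\det D_1}=R_1,\qquad k=1,2.$$
The inequality uses $N_2\preceq N_1$. A union bound and expurgation prove the claim.

The codeword adds $\sum_tA_k^tL_kU_t$ to $S_k$. This term is known to the transmitter in advance. It tends to zero uniformly over the codebook, because $U$ has energy $O(n)$ and vanishes before time $\sqrt n$. We cancel it through the choice of $V$. Thus (10) holds for $k\ge2$, still with bounded energy in $V$.

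*Serving two receivers with one index.* Receivers $3,\dots,K$ are served as in part (a). Give each of receivers 1 and 2 a message from $\mathcal W_2$, say $w_1$ and $w_2$, and choose
$$\theta_2=G_2(w_1+w_2).$$
For $k=1,2$, receiver $k$ computes
$$v_k=G_2^{-1}\sum_{t<n}A_2^tL_2\bar N_2N_k^{-1}Y_{k,t}.$$
By (10),
$$v_1+v_2=w_1+w_2+e^{-\epsilon n}\xi_2.$$
At the end of the block, the transmitter forms the integer vector
$$J=w_1-[v_1],$$
where brackets denote coordinatewise rounding.

Given $J$, receiver 1 recovers $w_1=J+[v_1]$. Receiver 2 computes
$$v_2-J=w_2+([v_1]-v_1)+e^{-\epsilon n}\xi_2.$$
The middle term has coordinates of magnitude at most $\frac12$, and $w_2\in2\mathbb Z^{m_2}$. So receiver 2 recovers $w_2$ with probability tending to one.

The vector $G_2v_1$ has bounded second moment. Hence $\|G_2J\|\le n$ with probability tending to one; otherwise we declare an error. By (11), $J$ then takes at most $e^{n(R_2-m_2\epsilon)+O(\log n)}$ values.

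In the next block, the codeword $U$ carries $J$ together with fresh data of rate $R_1-R_2$ for receiver 1. Their total rate is $R_1-m_2\epsilon+o(1)$. This is below $R_1$, since $R_2>0$ forces $m_2\ge1$.

Run $T+1$ blocks in this way, with dummy messages in the linear part of the last block. For fixed $T$, the error probability tends to zero as $n\to\infty$. Within each block, $X^\circ$ is centered and independent of $(U,V)$, while $U$ and $V$ have disjoint supports. The power is therefore at most
$$\operatorname{tr}\Delta+\operatorname{tr}Q+o(1)=P_0(R)+o(1).$$
Letting $T\to\infty$ and $\epsilon\to0$ proves part (b). ∎

## 3 Example: Scalar channels with independent noises

Let $d=1$, let the noises be independent, and put
$$\gamma_k=\Gamma_{k,k-1}=1+\sum_{j<k}\frac{N_k}{N_j}.$$
Conditions (I) and (II) now say that $F_j(0)=1$, that $|F_j|=e^{R_j}$ on the circle, and that
$$F_j\equiv\gamma_{j+1}\pmod{F_{j+1}},\qquad F_j\equiv1\pmod{F_k}\quad(k\ge j+2).\tag{12}$$

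Condition (4) was used only to construct these filters and to ensure $\Delta\succ0$. The latter holds here whenever $R_1>0$. By Lemma 1, $F_j$ exists as soon as some filter $f$ with $f(0)=1$ and $\|f\|\le e^{R_j}$ satisfies (12). Explicit choices of $f$ give the following.

**Theorem 2.** *For a scalar channel with independent noises and positive rates,*
$$P^\star(R)=\sum_{k=1}^K\frac{(e^{2R_k}-1)\,e^{2(R_1+\dots+R_{k-1})}}{N_1^{-1}+\dots+N_k^{-1}}\tag{13}$$
*in each of the following cases.*

*(a) For $k=1,\dots,K-1$,*
$$e^{R_k}\ge1+2(K-k)(\gamma_{k+1}-1)\,e^{R_{k+1}+\dots+R_K}.\tag{14}$$
*If $N_2\le N_1$, the condition for $k=1$ may be replaced by $R_1\ge R_2$.*

*(b) $K=3$, $N_2\le N_1$, $R_1\ge R_2$, and*
$$e^{R_2}-\gamma_3e^{-R_2}\ge(\gamma_3-1)\,e^{R_3}.\tag{15}$$

*Proof.* Summation by parts turns (1) into the right side of (13). For the last receiver, take
$$F_K(z)=\frac{1-z/p}{1-pz},\qquad p=e^{-R_K},$$
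with the pair $(p,1)$.

For (a), suppose that $F_{j+1},\dots,F_K$ have been constructed. Define $\chi_K=1-F_K$ and
$$\chi_k=1-F_k\Bigl(1-\bigl(1-\gamma_{k+1}^{-1}\bigr)\chi_{k+1}\Bigr),\qquad j<k<K.$$
Downward induction using (12) shows that $\chi_k(0)=0$, that $\chi_k\equiv1\pmod{F_k}$, and that $\chi_k\equiv0\pmod{F_l}$ for $l>k$. Also,
$$\|\chi_k\|\le1+e^{R_k}+e^{R_k}\|\chi_{k+1}\|,$$
and so
$$\|\chi_k\|\le2(K-k+1)\,e^{R_k+\dots+R_K}.$$
The filter $f=1+(\gamma_{j+1}-1)\chi_{j+1}$ therefore satisfies (12), and (14) gives $\|f\|\le e^{R_j}$. The two codes of Section 2 yield the two versions of (a).

For (b), only $F_2$ remains to be found. Put
$$\rho=e^{-R_2},\qquad \mu=\frac{(\gamma_3-1)\rho}{1-\gamma_3\rho^2}.$$
Condition (15) says that $0<\mu\le p$. Hence
$$f(z)=\frac1\rho\cdot\frac{\rho+\mu z/p}{1+\rho\mu z/p}$$
is a filter of norm at most $e^{R_2}$. It satisfies $f(0)=1$ and $f(p)=\gamma_3$, which is (12). The second code of Section 2 completes the proof. ∎

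For three unit-variance noises, $\gamma_3=3$ and $(\sigma_1,\sigma_2,\sigma_3)=(\frac12,\frac16,\frac13)$. If $R_2\ge R_3+\log3$, then
$$e^{R_2}-3e^{-R_2}\ge3e^{R_3}-e^{-R_3}\ge2e^{R_3},$$
so (15) holds. This proves (5).

Every boundary point with positive rates has sum rate at least $\frac12\log(1+P)$, as is already achievable without feedback. At an uncovered point, two coordinates of $R/(R_1+R_2+R_3)$ therefore differ by at most $2\log3/\log(1+P)$. This gives the fraction $O(1/\log P)$ stated in the introduction.

For instance, the rates $(\log5,\log5,\log2)$ satisfy (15). They require power exactly $949$ with feedback, against $2499$ without it.

The mechanism is easy to see in this case. Here
$$E_3=\frac{Z_1+Z_2+Z_3}{3},\qquad E_2=\frac{Z_1+Z_2-2Z_3}{6}.$$
Apart from signals known to the transmitter in advance,
$$\frac{Y_1+Y_2}{2}=F_2\,(F_3E_3+E_2),\qquad Y_3=F_2F_3E_3+(F_2-3)E_2.$$
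The filter $F_2$ is an optimal single-user code for the average of the first two outputs. It also takes the value $3$ at the zero of $F_3$. Both noise terms of $Y_3$ then vanish at that zero, so receiver 3 decodes at the rate of a receiver holding all three outputs. The index $J$ does the same for receiver 2. It costs receiver 1 nothing, since to receiver 1 it is a translate of its own message.

Theorem 2 also determines the largest common rate for many unequal channels. For $K=3$, $N_2\le N_1$, and $\gamma_3<2$, equal rates $R$ satisfy (15) as soon as $e^{2R}\ge\gamma_3/(2-\gamma_3)$. With variances $(4,4,1)$ and any $P\ge32$, for example, the symmetric feedback capacity is $\frac12\log x$, where $x$ is the positive root of
$$2x+\tfrac43x^2+\tfrac23x^3=P+4.$$
For arbitrary $K$, any prescribed positive rate vector satisfies (14) when the noise variances decrease quickly enough.

## 4 Concluding remarks

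At the rates covered above, the outer bound obtained by letting receivers share their outputs is attained with no communication between them. Under condition (a) of Theorem 1, a linear code suffices.

The full capacity region is not settled by these results. For three identical receivers, we have not determined the equal-rate point or the low-power boundary. For four or more receivers, we do not know whether the sums in (4) can be replaced by the single rate $R_{k+1}$. We make no claim that the outer bound is tight in these cases.

Colored noise will require a further idea. Our construction relies on the abundance of optimal single-user filters for white noise. For a nonwhite spectrum, the variational problem of [1] has at most one maximizer [18], and that freedom is no longer available.

## References

[1] Y.-H. Kim, "On the feedback capacity of stationary Gaussian channels," arXiv:cs/0509078, 2005; and "Feedback capacity of stationary Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

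[2] P. Bergmans, "A simple converse for broadcast channels with additive white Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 20, 1974.

[3] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[4] A. El Gamal, "The capacity of the physically degraded Gaussian broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[5] L. H. Ozarow and S. K. Leung-Yan-Cheong, "An achievable region and outer bound for the Gaussian broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

[6] G. Kramer, "Feedback strategies for white Gaussian interference networks," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[7] N. Elia, "When Bode meets Shannon: Control-oriented feedback communication schemes," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[8] E. Ardestanizadeh, P. Minero, and M. Franceschetti, "LQG control approach to Gaussian broadcast channels with feedback," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

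[9] S. Belhadj Amor, Y. Steinberg, and M. Wigger, "MIMO MAC-BC duality with linear-feedback coding schemes," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[10] M. Gastpar, A. Lapidoth, Y. Steinberg, and M. Wigger, "Coding schemes and asymptotic capacity for the Gaussian broadcast and interference channels with feedback," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[11] O. Shayevitz and M. Wigger, "On the capacity of the discrete memoryless broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[12] R. Venkataramanan and S. S. Pradhan, "An achievable rate region for the broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[13] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, I," and J. P. M. Schalkwijk, Part II, *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[14] N. Merhav and T. Weissman, "Coding for the feedback Gel'fand–Pinsker channel and the feedforward Wyner–Ziv source," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

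[15] L. Georgiadis and L. Tassiulas, "Broadcast erasure channel with feedback: Capacity and algorithms," *Proc. NetCod*, 2009.

[16] J. Agler and J. E. McCarthy, *Pick Interpolation and Hilbert Function Spaces*, American Mathematical Society, 2002.

[17] A. Lapidoth, "Nearest neighbor decoding for additive non-Gaussian noise channels," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[18] J. Su, Y. Xu, and G. Han, "Variational characterization of Gaussian feedback capacity: Approximation and attainment," arXiv:2609.15977, 2026.
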